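\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{clr}{Corollary}[section]
\newenvironment{prv}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}
\newenvironment{note}{\par\noindent{\bf Remark.} }{\par\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Dep}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\large\bf Synthetic Differential Geometry:\\[7pt]
The Cauchy Problem for Einstein's Equations\\ in Toposes}\\[15pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Y.B.~Grinkevich \cite{Grinkevich} showed that Einstein's equations can be
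written in the synthetic differential geometry (SDG) of Lawvere and Kock, and
proposed to look for intuitionistic models of general relativity in toposes.

In this work we solve these equations for arbitrary initial data. We prove that
the theorem of Choquet-Bruhat and Geroch is valid in the internal logic of the
Dubuc topos, the Cahiers topos and the topos of closed ideals. Every solution of
the constraints on a manifold $\Sigma$, compact or not, has a maximal globally
hyperbolic development, unique up to a unique isometry. A scalar field with any
potential is allowed, and so is any cosmological constant from the line $R$.
This classifies the maximal intuitionistic models with Cauchy surface $\Sigma$,
including those which lie in no smooth family of classical solutions.
\end{abstract}

\section{Preliminaries}

We use the language of SDG as in \cite{Kock}, and the metric notions of
\cite{Grinkevich}. In \cite{Grinkevich} Einstein's equations are written down,
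but their solvability is not studied. Guts and Zvyagintsev \cite{GZ} found
explicit spherically symmetric solutions containing infinitesimals. Kock and
Reyes \cite{KR} treated the linear wave and heat equations. The closest work on
the Cauchy problem is that of Benini and Schenkel \cite[\S 8]{BS}, who defined
well-posedness for nonlinear scalar equations in the Cahiers topos and left its
verification to later work; for Yang--Mills fields see \cite[\S 5.3]{BSS}. We
know of no general existence or uniqueness theorem for Einstein's equations in a
model of SDG. Our main result, Theorem~\ref{main}, gives both in their global
form.

The difficulty is that an internal initial datum is a family which satisfies the
constraints only modulo an ideal. In general it cannot be corrected to a family
of classical data (\S\ref{example}). So it is not enough to apply the classical
theorem with parameters.

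Throughout, $\E$ is one of three well adapted models \cite{D79,D81,MR}. Each
consists of the sheaves, for open covers, on a category of duals $S$ of
$C^\infty$-rings $C^\infty(\RR^k)/I$. These duals are called {\it stages}.
\begin{enumerate}
\item In the Dubuc topos $\mathcal G$ the ideal $I$ is germ-determined.
\item In the topos $\mathcal F$ the ideal $I$ is closed.
\item In the Cahiers topos $\mathcal C$ a stage is the product of a manifold and
the dual of a Weil algebra.
\end{enumerate}
We need the following standard properties. The points $1\to S$ form the zero set
$Z\subset\RR^k$ of $I$. Open parts of $S$ cover it when they contain all its
points. Manifolds are embedded as stages, the field $\RR$ becomes the line $R$,
and $N^D=TN$ for a manifold $N$, where $D=\{x\in R\mid x^2=0\}$. The product
$S\times N$ is a stage, and synthetic derivatives along $N$ are the partial
derivatives of representatives. A strict inequality holds at $S$ if and only if
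it holds at every point of $Z$. Formulas are interpreted by the Kripke--Joyal
rules.

Fix a connected smooth manifold $\Sigma$ of dimension $n\ge3$. In signature
$(-,+,\dots,+)$, the field equations with potential $V$ are
\begin{equation}\label{field}
\Ric-\tfrac12\Scal\, g=T,\qquad \Box_g\varphi=V'(\varphi),
\end{equation}
where $T=d\varphi\otimes d\varphi-(\frac12|d\varphi|^2+V(\varphi))g$. A
{\it datum} consists of $V$, a Riemannian metric $h$ on $\Sigma$, a symmetric
tensor $K$ and two functions $\varphi_0,\varphi_1$ such that
\begin{equation}\label{constr}
\begin{aligned}
\Scal_h-|K|^2+(\tr K)^2&=\varphi_1^2+|d\varphi_0|^2+2V(\varphi_0),\\
\operatorname{div}K-d\tr K&=\varphi_1\,d\varphi_0 .
\end{aligned}
\end{equation}
A classical {\it development} is a time-oriented solution of (\ref{field})
containing $\Sigma$ as a spacelike Cauchy hypersurface and inducing the datum.
This means that the induced metric is $h$, and that
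$K(v,w)=g(\nabla_v\nu,w)$, $\varphi=\varphi_0$ and $\nu\varphi=\varphi_1$ on
$\Sigma$, where $\nu$ is the future unit normal.

Besides the elementary causality theory of \cite[Ch.~14]{ON}, we use four
classical theorems.
\begin{itemize}
\item[(A)] Every classical datum has a maximal development. Every other
development embeds in it by an isometry which preserves $\varphi$ and the time
orientation and fixes $\Sigma$. See \cite{CBG,Sb} for vacuum, and
\cite[Theorem 16.6]{R09}, \cite{R13} for the scalar field.

\item[(B)] A globally hyperbolic manifold with a smooth spacelike Cauchy
hypersurface $\Sigma$ can be written as $\RR\times\Sigma$ with the metric
$-\lambda^2dt^2+h_t$ and $\Sigma=\{t=0\}$ \cite[Theorem 1.2]{BeS}.

\item[(C)] On such a manifold, a solution of a linear homogeneous wave equation
in a vector bundle vanishes if its Cauchy data vanish \cite[\S 3.2]{BGP}.

\item[(D)] Consider $A^0\partial_tv+\sum_lA^l\partial_lv=B$ on
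$[-r,r]\times\TT^d$. Let the coefficients be smooth in $(t,y,v)$, all $A^\mu$
symmetric, and $A^0$ positive definite. Smooth initial values have a unique
smooth solution for a short time. If $B(t,y,0)=0$, there are $m$ and $\ep>0$
such that the solution exists on all of $[-r,r]$ whenever
$\|v(0)\|_{H^m}<\ep$. See \cite[Ch.~16, \S\S 1--2]{Taylor}; the last assertion
is the continuation criterion combined with the $H^m$ energy inequality.
\end{itemize}

\section{Calculus over a stage}

In this section we describe the geometry seen at a fixed stage $S$. Until
\S\ref{closed} the topos is $\mathcal G$ or $\mathcal C$.

\subsection{Negligible functions}

We begin with the relation which expresses equality at the stage $S$.

\begin{dfn}{\rm
Let $N$ be a manifold. A smooth function $f(b,x)$, defined near
$(a,p)\in Z\times N$ in $\RR^k\times N$, is {\it negligible} at $(a,p)$ if near
this point it is a finite sum $\sum_lc_l(b)f_l(b,x)$ with $c_l\in I$ and $f_l$
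smooth. We write $f\equiv f'$ if $f-f'$ is negligible.
}\end{dfn}

The definition extends, through charts, to sections and to maps of manifolds.
The maps $S\times N\to R$ are the smooth functions on $\RR^k\times N$ modulo
those which are negligible at all points of $Z\times N$ \cite{MR}. We use the
same description on open subsets of $Z\times N$, called {\it open parts} of
$S\times N$. Two properties will be used constantly.
\begin{itemize}
\item[(N1)] Negligible germs form an ideal and vanish at the given point.
Negligibility is an open condition on $Z\times N$. It is preserved by
derivatives along $N$ and by substitutions $(b,x)\mapsto(b,\chi(b,x))$.
\item[(N2)] By Hadamard's lemma, $F(b,x,u)-F(b,x,u')=C\cdot(u-u')$ with $C$
smooth, for nearby $u$ and $u'$. So $u\equiv u'$ implies
$F(b,x,u)\equiv F(b,x,u')$.
\end{itemize}

\begin{dfn}{\rm
An {\it $S$-map} between open parts is given locally by smooth maps
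$(b,x)\mapsto(b,\chi(b,x))$, taken modulo $\equiv$. An {\it $S$-manifold} $X$ is
a space glued from open parts of $S\times\RR^m$ by invertible $S$-maps. Its
{\it fibres} $X_a$, $a\in Z$, are ordinary manifolds.
}\end{dfn}

Vectors, tensors and derivatives on $X$ are always taken along the fibres. By
(N1) and (N2), connections and curvature can be computed on representatives. An
$S$-map which is a local diffeomorphism on the fibres is locally invertible,
since we can invert a representative. If it is also injective on points, it is
an isomorphism onto an open part. A Hausdorff second countable $S$-manifold is
locally compact and has bump functions, so it has partitions of unity.

\subsection{Flows and isometries}

This paragraph gives two uniqueness statements which take account of nilpotent
and other negligible terms. For related results on flows see \cite{BD,Lerman}.

\begin{prp}\label{flow}
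Let $\xi$ be a vector field on a Hausdorff $S$-manifold $X$, and let
$\sigma:Y\to X$ be an $S$-map. The problem $\partial_sy=\xi(y)$,
$y|_{s=0}=\sigma$ has a solution on the open part of $\RR\times Y$ formed by the
classical maximal intervals. Any solution defined on intervals containing $0$ is
a restriction of it.
\end{prp}
\begin{prv}
Two solutions agree on points by classical uniqueness. Over a fixed point of
$Y$, the set of $s$ at which their germs are congruent is open. The following
argument shows that it contains $0$ and is closed.

Near a given $s_*$, the difference $w$ of two representatives satisfies
$\partial_sw=Cw+f$ by (N2), where $f=\sum c_lf_l$ on a product neighbourhood.
Suppose the restriction of $w$ to some $s=s_1$ in this neighbourhood is
negligible. Variation of constants then writes $w$ as a finite combination of
elements of $I$ along the whole interval. This proves uniqueness.

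Local flows are obtained from representatives of $\xi$, and agree on overlaps by
uniqueness. Composing finitely many of them gives the solution near any compact
segment of a classical integral curve.
\end{prv}

Applied to the geodesic spray, this defines the exponential map of a Lorentz
$S$-manifold and shows that isometric $S$-maps commute with it.

\begin{prp}\label{rigid}
Let $\psi_1,\psi_2:X\to X'$ be isometric $S$-maps of Hausdorff Lorentz
$S$-manifolds of the same dimension. Suppose that they agree on a spacelike
hypersurface, and that $d\psi_1(\nu)=d\psi_2(\nu)$ for its unit normal. Then
their germs agree at all points of every component of a fibre which meets the
hypersurface.
\end{prp}
\begin{prv}
The normal exponential map is locally invertible along the hypersurface, so the
germs agree there. The set of points of a fibre $X_a$ at which the germs agree
is open. Let $p$ be in its closure, and choose a point $q$ of the set in a convex
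normal neighbourhood of $p$. Take a section $\sigma$ through $q$ over a
neighbourhood of $a$. Then
$\psi_i\circ\exp_\sigma=\exp\circ\,d\psi_i|_\sigma$, and near $a$ the right side
does not depend on $i$. Since $\exp_\sigma$ is locally invertible at
$\exp_q^{-1}(p)$, the germs agree at $p$.
\end{prv}

\section{Wave equations over a stage}

In this section we solve quasilinear wave equations near a whole globally
hyperbolic fibre, and show that they preserve congruence modulo $I$.

\subsection{Domains of dependence}

We first show that domains of dependence cannot collapse under a small change of
the parameter.

Let $P$ be a subset of $\RR^k$ and let $U$ be open in $P\times\RR\times\Sigma$.
We identify $\Sigma$ with $\{t=0\}$. Let the fibres $U_b$ carry a continuous
family of smooth time-oriented Lorentz metrics. Assume that $\Sigma\cap U_b$ is
spacelike and that $t$ increases to the future across it. A causal curve then
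meets $\Sigma$ at most once.

Denote by $\Dep(U)$ the set of $(b,p)\in U$ such that every inextendible causal
curve of $U_b$ through $p$ meets $\Sigma$. By \cite[Ch.~14]{ON}, each fibre
$\Dep(U)_b$ is open and globally hyperbolic, with Cauchy hypersurface
$\Sigma\cap U_b$. The causal curves from one of its points $p$ to $\Sigma$ stay
in it, and their union $C(p)$ is compact.

\begin{prp}\label{dep}
The set $\Dep(U)$ is open.
\end{prp}
\begin{prv}
Let $(a,p)\in\Dep(U)$, and let $C'$ be a compact neighbourhood of $C(p)$ in
$\Dep(U)_a$. For $b$ near $a$ we have $C'\subset U_b$. By (B) the fibre
$\Dep(U)_a$ has a function with timelike gradient. On $C'$ this gradient stays
uniformly timelike for $b$ near $a$. Hence the causal curves of these metrics
which lie in $C'$ have uniformly bounded length in an auxiliary Riemannian
metric.

Suppose that points $(b_i,p_i)\notin\Dep(U)$ converge to $(a,p)$. Passing to a
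subsequence and reversing time if necessary, we get past inextendible causal
curves from $p_i$ in $U_{b_i}$ which stay in $t>0$. By the length bound they
leave $C'$. By the Arzel\`a--Ascoli theorem, a subsequence of their initial
segments converges to a past causal curve of $U_a$ from $p$ to a point
$q\in\partial C'$ with $t(q)\ge0$. This curve can be continued to $\Sigma$. So
$q\in C(p)$, which contradicts $C(p)\subset\operatorname{int}C'$.
\end{prv}

\subsection{Solutions near a fibre}

Here we prove the form of Cauchy stability (compare \cite[\S 7.6]{HE}) that we
need: smooth dependence on parameters, with no compactness assumption.

Let $(N,\hat g)$ be globally hyperbolic, written as $\RR\times\Sigma$ by (B),
and fix $a\in\RR^k$. For sections $u$ of a vector bundle with connection,
consider
\begin{equation}\label{wave}
G^{\mu\nu}(b,x,u)\nabla_\mu\nabla_\nu u=F(b,x,u,\nabla u).
\end{equation}
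We assume that $G$ and $F$ are smooth near the set $b=a$, $u=0$, $\nabla u=0$,
and that $G=\hat g^{-1}$ and $F=0$ on this set. The Cauchy data of $u$ are its
$1$-jet along $\Sigma$.

By (N2), the difference of two nearby solutions satisfies a linear homogeneous
wave equation. So (C) and Proposition~\ref{dep} give the following
{\it germ uniqueness}. Two solutions with the same data, both vanishing for
$b=a$, agree near $\{a\}\times N'$ for every open $N'$ in their common domain
which has $\Sigma\cap N'$ as a Cauchy hypersurface. Likewise, two solutions with
the same data agree near any point of $\RR^k\times\Sigma$ at which $G$ is
Lorentzian and $\Sigma$ is spacelike.

\begin{prp}\label{exist}
Smooth Cauchy data given near $\{a\}\times\Sigma$ and vanishing for $b=a$ have a
smooth solution of {\rm(\ref{wave})} near $\{a\}\times N$, which vanishes for
$b=a$.

Suppose moreover that the data are given on all of $\RR^k\times\Sigma$, and that
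$G,F$ are smooth near them, with $G^{00}<0$ and $(G^{ij})$ positive definite.
Then the solution exists near $(\{a\}\times N)\cup(\RR^k\times\Sigma)$.
\end{prp}
\begin{prv}
{\it Reduction to first order.} Add a complementary bundle, and give the new
component $u'$ the equation $G^{\mu\nu}(b,x,u)\nabla_\mu\nabla_\nu u'=0$ with
zero data. So we may assume that the bundle is trivial.

Embed $\Sigma$ as a closed submanifold of $\RR^d$, and let $\xi_l$ be the
tangential projections of the coordinate vector fields. Regard the mixed and
spatial parts of $G$ as a vector $(G^{0l})$ and a matrix in $\RR^d$. Adding to
this matrix the projector onto the normal space, we get a positive definite
matrix $(c^{lm})$. The projector contributes no second derivatives to
$c^{lm}\xi_l\xi_m$. Hence, for $v=(u,u_0,u_1,\dots,u_d)$ with $u_0=\partial_tu$
and $u_l=\xi_lu$, equation (\ref{wave}) becomes
\begin{gather*}
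\partial_tu=u_0,\qquad c^{lm}(\partial_tu_m-\xi_mu_0)=0,\\
-G^{00}\partial_tu_0-2G^{0l}\xi_lu_0-c^{lm}\xi_lu_m=\tilde F(b,x,v),
\end{gather*}
where $\tilde F(a,x,0)=0$. This system is symmetric hyperbolic. Conversely, it
makes $u_l-\xi_lu$ constant in $t$, so its solutions with the corresponding data
solve (\ref{wave}).

{\it Bounded regions.} Exhaust $\Sigma$ by relatively compact connected open
sets $\Sigma_j$, and put $O_j=(-j,j)\times\Sigma_j$. Extend the coefficients and
the data to a tubular neighbourhood of $\Sigma$ by its retraction. Take a
compactly supported cutoff equal to $1$ on $\Sigma_j$. Use it to interpolate the
matrix $A^0$ to the identity, and the other coefficients and the data to zero.
This gives a symmetric hyperbolic system on a large torus $\TT^d$. On $\Sigma_j$
it contains only tangential derivatives, so its solutions restrict to solutions
of our system.

Now treat $\alpha=b-a$ as a further unknown, with $\partial_t\alpha=0$, and add
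space variables $z\in\TT^k$. Take the initial value
$\alpha=\delta(\sin z_1,\dots,\sin z_k)$, and for $v$ take the data at
$b=a+\alpha$. All $H^m$ norms of these initial values tend to zero with
$\delta$. By (D), for small $\delta>0$ there is a smooth solution on
$[-j,j]\times\TT^{d+k}$. It vanishes for $z=0$, by uniqueness on that slice.
Near $z=0$ we can use $b$ as a coordinate. Thus we have a solution near
$\{a\}\times O_j$.

{\it Gluing.} Let $N_j$ be the domain of dependence of $\Sigma_j$ in
$(O_j,\hat g)$. These open sets increase. They cover $N$, because each $C(p)$ is
compact. By germ uniqueness our solutions define a section of the sheaf of
smooth germs over the closed set $\{a\}\times N$. Such a section extends to a
neighbourhood \cite[II.3.3]{God}, and the extension solves the equation on a
smaller neighbourhood.

Under the additional hypothesis, the short time part of (D), with $b$ among the
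space variables, gives a solution near each point of $\RR^k\times\Sigma$. Its
germ is unique. So the section is defined over the larger closed set, and
extends in the same way.
\end{prv}

\subsection{Propagation of negligibility}

The next statement is what allows us to work modulo an arbitrary ideal. Let now
$a\in Z$.

\begin{prp}\label{prop}
Let $L$ be a smooth family of linear wave operators near $\{a\}\times N$, whose
metric for $b=a$ is $\hat g$. Let $w$ be smooth near $\{a\}\times N$. If $Lw$ is
negligible at all points of $\{a\}\times N$, and the Cauchy data of $w$ are
negligible at all points of $\{a\}\times\Sigma$, then $w$ is negligible at all
points of $\{a\}\times N$.
\end{prp}
\begin{prv}
Given $p\in N$, choose $j$ with $p\in N_j$. The closure of $O_j$ is compact. So
a finite partition of unity gives $c_1,\dots,c_r\in I$ such that, near
$\{a\}\times O_j$, we have $Lw=\sum c_lf_l$ and the data of $w$ are
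$\sum c_ld_l$, with smooth $f_l$ and $d_l$.

Apply Proposition~\ref{exist} on $N_j$, with one more parameter $s$ near $0$, to
the equation $Lu=sf_l$ with data $sd_l$. Then $w_l=\partial_su|_{s=0}$ solves
$Lw_l=f_l$ with data $d_l$. The $c_l$ depend only on $b$, so they commute with
$L$. Hence $w-\sum c_lw_l$ solves the homogeneous equation with zero data. By (C)
and Proposition~\ref{dep} it vanishes near $(a,p)$.
\end{prv}

\begin{clr}\label{unique}
Let $u,u'$ be smooth near $\{a\}\times N$ and vanish for $b=a$. Suppose that both
satisfy {\rm(\ref{wave})} modulo $\equiv$ and that their Cauchy data are
congruent. Then $u\equiv u'$ at all points of $\{a\}\times N$.
\end{clr}
\begin{prv}
By (N2), $L(u-u')\equiv0$ for a linear wave operator $L$ with principal part
$G(b,x,u)$.
\end{prv}

\subsection{Closed ideals}\label{closed}

We now extend the preceding results to $\mathcal F$. There $S\times N$ is
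defined by the closure of the ideal generated by $I$. Let $\mathfrak m_b$ be the
maximal ideal of a point $b\in Z$. By Whitney's spectral theorem (see
\cite[Ch.~I]{MR}) and Krull's intersection theorem, a function belongs to this
closure if and only if at each $(b,y)\in Z\times N$ it is negligible with
respect to all the ideals $I+\mathfrak m_b^r$, $r\ge1$. In $\mathcal F$ we call
a function negligible at $(a,p)$ if this holds for all $(b,y)$ near $(a,p)$.

Properties (N1) and (N2) remain true. Uniqueness in Proposition~\ref{flow}
follows by applying it to each ideal $I+\mathfrak m_b^r$. For
Proposition~\ref{prop}, take a neighbourhood $U$ of $\{a\}\times N$ in
$Z\times N$ on which its hypotheses hold. By Proposition~\ref{dep}, $\Dep(U)$ is
again a neighbourhood of $\{a\}\times N$. Apply Proposition~\ref{prop} to each
fibre $\Dep(U)_b$ and each ideal $I+\mathfrak m_b^r$.

The representation by finite sums is used nowhere else. So from now on $\E$ is
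any of the three toposes.

\section{Developments over a stage}

In this section we fix a {\it datum over $S$}. This is a function $V$ on
$S\times\RR$ and fields $h,K,\varphi_0,\varphi_1$ on $S\times\Sigma$, with $h$
positive definite, which satisfy (\ref{constr}) modulo $\equiv$. At each
$a\in Z$ it gives a classical datum. Let $M_a$ be its maximal development.

\begin{dfn}\label{dev}{\rm
A {\it development over $S$} is a Hausdorff second countable $S$-manifold $X$
with a time-oriented Lorentz metric $g$, a function $\varphi$ and an $S$-map
$\iota:S\times\Sigma\to X$. We require that (\ref{field}) holds, that $\iota$
embeds $\Sigma$ as a spacelike Cauchy hypersurface of each fibre, and that the
induced datum over $S$ is the given one.

A {\it morphism} is an $S$-map which preserves $g$, $\varphi$, $\iota$ and
$\nu$. We call $X$ {\it standard} if it is an open part of
$S\times\RR\times\Sigma$, $\iota(x)=(0,x)$ and $dt(\nu)>0$.
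}\end{dfn}

By (A) and Proposition~\ref{rigid}, each fibre has a unique embedding
$j_X:X_a\to M_a$. We call $X$ {\it fibrewise maximal} if all these embeddings
are onto.

\subsection{Developments with a given fibre}

We first construct a development which is maximal at one chosen point. We use
Choquet-Bruhat's wave gauge \cite{CB}, in the form with a background metric
given in \cite[Ch.~7]{HE}.

\begin{prp}\label{one}
For each $a\in Z$ there is a standard development $U^a$ over $S$ whose fibre at
$a$ is $M_a$.
\end{prp}
\begin{prv}
By (B) write $M_a=(\RR\times\Sigma,\hat g,\hat\varphi)$ with
$\hat g=-\lambda^2dt^2+h_t$. Choose smooth representatives of the datum for all
$b\in\RR^k$, with $h$ positive definite everywhere. This is possible because
they can be changed freely outside a neighbourhood of $Z\times\Sigma$. Put
\[
H_\mu=g_{\mu\rho}\,g^{\alpha\beta}
(\Gamma^\rho_{\alpha\beta}-\hat\Gamma^\rho_{\alpha\beta})
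\]
and consider the reduced system
\begin{equation}\label{red}
\Ric_{\mu\nu}-\nabla_{(\mu}H_{\nu)}
=\partial_\mu\varphi\,\partial_\nu\varphi+\tfrac{2}{n-1}V(\varphi)g_{\mu\nu},
\qquad \Box_g\varphi=V'(\varphi).
\end{equation}
The principal part of the left side of the first equation is
$-\frac12g^{\alpha\beta}\hat\nabla_\alpha\hat\nabla_\beta g_{\mu\nu}$. So
(\ref{red}) has the form (\ref{wave}) for
$u=(g-\hat g,\varphi-\hat\varphi)$. On $\Sigma$ we prescribe
\begin{equation}\label{data}
\begin{gathered}
g=-\lambda^2dt^2+h,\qquad \partial_tg_{ij}=2\lambda K_{ij},\qquad H=0,\\
\varphi=\varphi_0,\qquad \partial_t\varphi=\lambda\varphi_1 .
\end{gathered}
\end{equation}
The equations $H_0=0$ and $H_i=0$ contain the remaining derivatives through the
terms $\frac12g^{00}\partial_tg_{00}$ and $g^{00}\partial_tg_{0i}$. They
determine these derivatives as smooth functions of the other data. For $b=a$ we
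recover the data of $(\hat g,\hat\varphi)$.

Proposition~\ref{exist} gives a solution on a neighbourhood $U$ of
$(\{a\}\times M_a)\cup(\RR^k\times\Sigma)$. Shrink $U$ so that $g$ is Lorentzian
and $dt$ is timelike. Let $U^a$ be the part of $\Dep(U)$ over $Z$. It is open by
Proposition~\ref{dep}, its fibres have $\Sigma$ as a Cauchy hypersurface, and
its fibre at $a$ is $M_a$.

It remains to verify (\ref{field}). Put $\Theta=\Ric-\frac12\Scal\,g-T$. By
(\ref{red}),
\[
\Theta_{\mu\nu}=\nabla_{(\mu}H_{\nu)}-\tfrac12g_{\mu\nu}\nabla^\alpha H_\alpha .
\]
The Bianchi identity and the scalar equation give
$\operatorname{div}\Theta=0$, that is,
\[
\Box_gH_\mu+\Ric_\mu{}^{\alpha}H_\alpha=0 .
\]
Since $H=0$ on $\Sigma$, the formula for $\Theta$ shows that the derivative of
$H$ along the unit normal equals $2\Theta(\nu,\cdot)$ there. By the
Gauss--Codazzi equations and (\ref{constr}), this is negligible.
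Proposition~\ref{prop}, applied to the fibre over each $b\in Z$, gives
$H\equiv0$ on $U^a$. Hence $\Theta\equiv0$.
\end{prv}

\subsection{Comparison of developments}

In this paragraph we lift the classical embeddings of the fibres to $S$-maps.

\begin{prp}\label{near}
Let $X$ be a standard development and $a\in Z$. The embedding $j_X:X_a\to M_a$
extends to an isomorphism $\psi$ of a neighbourhood of $X_a$ in $X$ onto an open
part of $U^a$. It preserves $g$ and $\varphi$, and on $\Sigma$ it is the
identity and preserves $\nu$.
\end{prp}
\begin{prv}
Choose smooth representatives $(g',\varphi')$ of the fields of $X$ near
$\{a\}\times X_a$. We look for wave maps $\psi_b$ from the metric $g'_b$ to
$(M_a,\hat g)$. As Cauchy data we take the identity on $\Sigma$ and
$d\psi_b(\nu'_b)=\lambda^{-1}\partial_t$, where $\nu'_b$ is the future unit
normal for $g'_b$. For $b=a$ the isometry $j_X$ is a solution.

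Write $\psi_b(x)=\exp_{j_X(x)}u(b,x)$, using the exponential map of $\hat g$.
The wave map equation then takes the form (\ref{wave}) on $X_a$.
Proposition~\ref{exist} gives a solution near $\{a\}\times X_a$. The map
$(b,x)\mapsto(b,\psi_b(x))$ embeds $\{a\}\times X_a$ and is a local
diffeomorphism along it. So it is a diffeomorphism of a neighbourhood onto an
open set.

Put $g''=\psi_*g'$ and $\varphi''=\psi_*\varphi'$. The wave map equation says
exactly that $H(g'')=0$. As $X$ satisfies (\ref{field}) modulo $\equiv$, the
pair $(g'',\varphi'')$ satisfies (\ref{red}) modulo $\equiv$. Its unit normal on
$\Sigma$ is $\lambda^{-1}\partial_t$, and it induces the given datum modulo
$\equiv$. So it satisfies (\ref{data}) modulo $\equiv$. By (N2), all its Cauchy
data are congruent to those of the solution $(g,\varphi)$ defining $U^a$.

Corollary~\ref{unique}, applied on $j_X(X_a)$, gives
$(g'',\varphi'')\equiv(g,\varphi)$ at all points of this set. By (N1) the
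congruence holds on a neighbourhood.
\end{prv}

For standard developments $X$ and $X'$, let $O(X,X')$ be the set of points of
$X$ whose image under $j_X$ lies in the image of $j_{X'}$.

\begin{prp}\label{trans}
The set $O(X,X')$ is open. There is a unique morphism
$\chi_{X'X}:O(X,X')\to X'$. It acts on points as $j_{X'}^{-1}j_X$ and is an
isomorphism onto $O(X',X)$. Moreover,
$\chi_{X''X'}\chi_{X'X}=\chi_{X''X}$ wherever the left side is defined.
\end{prp}
\begin{prv}
If $p\in j_X(X_b)$, every causal curve of $M_b$ from $p$ to $\Sigma$ lies in
$j_X(X_b)$. Indeed, extend the curve to an inextendible one. Its component in
$j_X(X_b)$ through $p$ must meet $\Sigma$, and $\Sigma$ is met only once. It
follows that finite intersections of such images are connected and have
$\Sigma$ as a Cauchy hypersurface.

Fix $a\in Z$, and let $\psi,\psi'$ be given by Proposition~\ref{near} for
$X,X'$. The map $\chi^a=\psi'^{-1}\psi$ is defined on an open set whose fibre at
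$a$ is $O(X,X')_a$. Remove from it the closed set of points of $Z\times\Sigma$
outside the domain of $\psi'$. Then $\chi^a$ fixes the remaining points of
$\Sigma$ and preserves $\nu$. Now pass to the domain of dependence, and call the
result $O^a$. It is open by Proposition~\ref{dep}, and the fibre at $a$ has not
changed.

Every point of a fibre $O^a_b$ is joined to $\Sigma$ inside this fibre.
Proposition~\ref{rigid} at the stage $1$ therefore gives $j_{X'}\chi^a=j_X$ on
points. So $O^a\subset O(X,X')$, and $O(X,X')=\bigcup_aO^a$ is open.

Let $(b,p)\in O^a\cap O^{a'}$. An inextendible causal curve of $X_b$ through $p$
meets $\Sigma$, and its segment from $p$ to $\Sigma$ lies in both sets. By
Proposition~\ref{rigid} at the stage $S$, the germs of $\chi^a$ and $\chi^{a'}$
agree at $(b,p)$. So these maps define $\chi_{X'X}$. Uniqueness and the
composition rule follow from the same proposition, since the fibres involved are
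connected and contain $\Sigma$. In particular, $\chi_{XX'}$ is inverse to
$\chi_{X'X}$.
\end{prv}

\subsection{The maximal development}

We now glue the $U^a$ and bring the result to standard form. The gluing follows
the pattern of \cite{Sb}, and the proof of second countability is an argument of
Geroch \cite{Geroch}.

\begin{prp}\label{straight}
Every development $X$ over $S$ is isomorphic to a standard one defined on all of
$S\times\RR\times\Sigma$.
\end{prp}
\begin{prv}
By a partition of unity, choose a future timelike vector field $\xi$ on $X$ and
a function $\rho$ which is nonnegative and proper on points. Replace $\xi$ by
$\xi/(1+(\xi\rho)^2)$. Then $|\xi\rho|\le1$ on points, so the integral curves
are complete.

By Proposition~\ref{flow}, the flow starting from $\iota$ is an $S$-map
$S\times\RR\times\Sigma\to X$. Each integral curve is an inextendible timelike
curve in a fibre. So it meets $\Sigma$ exactly once, and transversally. The map
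is therefore a diffeomorphism on each fibre, and hence an isomorphism.
\end{prv}

\begin{teo}\label{stage}
Every datum over $S$ has a fibrewise maximal standard development on
$S\times\RR\times\Sigma$. If $X$ is a fibrewise maximal development, then every
development $Y$ of the same datum has exactly one morphism to $X$. This morphism
is an isomorphism onto an open part.
\end{teo}
\begin{prv}
Glue the $U^a$, $a\in Z$, by the maps of Proposition~\ref{trans}. We get an
$S$-manifold $X$ with fields $g,\varphi$ and a map $\iota$. The fields satisfy
(\ref{field}) and induce the datum. The fibre $X_a$ is $M_a$, and it lies
entirely in the open part $U^a$.

Two points of different fibres are separated by the projection to $Z$. Two
points of $X_a$ are separated inside $U^a$. So $X$ is Hausdorff.

The tangent vectors of $X$ based on $Z\times\Sigma$ form a second countable
space. By Proposition~\ref{flow}, the exponential map is continuous on its
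domain in this space. It is onto $X$, because a maximal timelike geodesic
through any point meets $\Sigma$. So $X$ is Lindel\"of. Being locally second
countable, it is second countable. Thus $X$ is a development, and
Proposition~\ref{straight} proves the first assertion.

For the second, we may take $X$ and $Y$ standard by Proposition~\ref{straight}.
Fibrewise maximality gives $O(Y,X)=Y$, and Proposition~\ref{trans} applies.
\end{prv}

\section{The Cauchy problem in SDG}

In this section we state the problem in the internal language of $\E$ and prove
the main theorem.

\subsection{Synthetic developments}

The definitions of this paragraph are read inside $\E$. Curvature is defined by
the coordinate formulas, as in \cite{Grinkevich}, with the signs fixed by
(\ref{field}) and (\ref{constr}).

Let $\mathrm{Dat}$ be the object of all $(V,h,K,\varphi_0,\varphi_1)$ satisfying
(\ref{constr}), where $V\in R^R$ and $h(v,v)>0$ for all $v$ apart from zero. Fix
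a complete classical Riemannian metric $e$ on $\RR\times\Sigma$.

\begin{dfn}\label{syn}{\rm
A {\it synthetic development} of an element of $\mathrm{Dat}$ is a pair
$(g,\varphi)$ on the formal manifold $R\times\Sigma$ with the following
properties.
\begin{enumerate}
\item At each point there is a basis in which $g$ has the matrix
$\operatorname{diag}(-1,1,\dots,1)$, and (\ref{field}) holds.
\item The pair induces the datum on $\{0\}\times\Sigma$, for the unit normal
with $dt(\nu)>0$.
\item For every $\gamma:R\to R\times\Sigma$ with
$g(\dot\gamma,\dot\gamma)<0$ and $e(\dot\gamma,\dot\gamma)=1$ everywhere, there
is $s\in R$ with $t(\gamma(s))=0$.
\end{enumerate}
A {\it morphism} is a map $R\times\Sigma\to R\times\Sigma$ which pulls back one
pair to the other, fixes $\{0\}\times\Sigma$ pointwise and preserves $\nu$. A
development is {\it maximal} if every development of the same datum has exactly
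one morphism to it.
}\end{dfn}

\begin{prp}\label{force}
The elements of $\mathrm{Dat}$ at a stage $S$ are the data over $S$. Their
synthetic developments at $S$ are the standard developments on
$S\times\RR\times\Sigma$, and the two notions of morphism agree.
\end{prp}
\begin{prv}
Tensor fields and maps at the stage $S$ are tensor fields and $S$-maps on the
product with $S$. Equalities between them are congruences, and strict
inequalities are tested at points. The basis in condition 1 exists locally
exactly when $g$ is Lorentzian at all points, by the Gram--Schmidt process. The
normal $\nu$ determines a time orientation, since $Z\times\RR\times\Sigma$
deformation retracts onto $Z\times\Sigma$. It remains to interpret condition 3.

Classically, a timelike curve is inextendible exactly when its parametrization
by $e$-length is defined on all of $\RR$. Suppose that condition 3 holds at $S$.
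Restrict it to a point of $S$ and apply it to classical curves. Every cover of
the stage $1$ contains the identity, so each such curve meets $\Sigma$. It does
so only once, as noted before Proposition~\ref{dep}. Thus $\Sigma$ is a Cauchy
hypersurface in each fibre.

Conversely, assume this, and let $\gamma$ be as in condition 3 at a stage
$S'\to S$. At each point of $S'$, the corresponding classical curve crosses
$\Sigma$ transversally. The implicit function theorem, applied to a
representative of $t\circ\gamma$, gives the required $s$ on a neighbourhood of
this point. These neighbourhoods cover $S'$.
\end{prv}

Hence Definition~\ref{syn} does not depend on $e$. By
Proposition~\ref{straight}, nothing is lost by placing the developments on
$R\times\Sigma$ rather than on the more general manifolds of
Definition~\ref{dev}.

\subsection{Existence and uniqueness}

We can now state the main result.

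\begin{teo}\label{main}
Let $\E$ be the Dubuc topos, the Cahiers topos or the topos of closed ideals.
Let $\Sigma$ be a connected manifold of dimension $n\ge3$. The following
statements are valid in the internal logic of $\E$.
\begin{enumerate}
\item Every element of $\mathrm{Dat}$ has a maximal synthetic development.
\item Every morphism of developments is injective. Two maximal developments of
the same datum are related by exactly one morphism, and it is bijective.
\end{enumerate}
Moreover, a datum given at a stage $S$ has a maximal development at $S$ itself.
A development at $S$ is maximal if and only if its restriction to each point
$1\to S$ is the classical maximal development.
\end{teo}
\begin{prv}
Take a datum at $S$. By Theorem~\ref{stage} and Proposition~\ref{force}, it has
a synthetic development $X$ at $S$ which is fibrewise maximal.

Let $X$ be any development with this property, and let $S'\to S$ be a later
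stage. The fibres of the restriction of $X$ to $S'$ are fibres of $X$, so the
restriction is fibrewise maximal too. By Theorem~\ref{stage} at $S'$, every
development at $S'$ has exactly one morphism to it. As this holds for all
$S'\to S$, the development $X$ is maximal in the internal sense. This proves
statement 1, existence at $S$ itself, and one half of the criterion.

For a morphism $Y\to Y'$, the composite $Y\to Y'\to X$ is the unique morphism
$Y\to X$. It is a monomorphism by Theorem~\ref{stage}, and therefore so is
$Y\to Y'$. Two maximal developments have morphisms in both directions, and these
are mutually inverse by uniqueness. This proves statement 2. In particular, a
maximal development is isomorphic to $X$, so it is fibrewise maximal.
\end{prv}

Let $\mathrm{Max}\to\mathrm{Dat}$ be the object of data together with a maximal
development. Let $\mathrm{Diff}_\Sigma$ be the internal group of bijections
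$\psi$ of $R\times\Sigma$ which fix $\{0\}\times\Sigma$ pointwise and satisfy
$\partial_t(t\circ\psi)>0$ there.

\begin{clr}
The map $\mathrm{Max}\to\mathrm{Dat}$ is a torsor under $\mathrm{Diff}_\Sigma$.
In particular, $\mathrm{Max}/\mathrm{Diff}_\Sigma\cong\mathrm{Dat}$ in $\E$.
\end{clr}
\begin{prv}
By Proposition~\ref{force} the group acts on developments by pullback, and the
action preserves the datum and maximality. By Theorem~\ref{main} the map is an
epimorphism, and the action on its fibres is free and transitive.
\end{prv}

\begin{clr}
For every $\Lambda\in R$, Theorem~\ref{main} holds for the vacuum equations
$\Ric-\frac12\Scal\,g+\Lambda g=0$.
\end{clr}
\begin{prv}
Take $V=\Lambda$ and $\varphi_0=\varphi_1=0$. In any development
$\Box_g\varphi\equiv0$, so $\varphi\equiv0$ by Proposition~\ref{prop}. The
developments of such a datum are therefore exactly its vacuum developments.
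\end{prv}

\begin{note}
When $S$ is the dual of a Weil algebra, Theorem~\ref{stage} amounts to
perturbation theory of finite order. When $S$ is a manifold, it is a smooth form
of Cauchy stability. The theorem also covers singular parameter sets and ideals
which are not finitely generated, where the classical maximal development varies
from point to point. We do not claim that Theorem~\ref{main} follows from the
axioms of SDG alone, and we have not treated the non-Archimedean toposes of
\cite{MR}.
\end{note}

\subsection{A model outside every classical family}\label{example}

We finish by showing that the theorem concerns models which classical families
do not supply. The mechanism is the linearization instability of Brill and Deser
\cite{BrD} and Moncrief \cite{Mon}.

Let $\Sigma=\TT^3$, with coordinates $x,y,z$ modulo $2\pi$ and flat metric
$h_0$. Put $\sigma=dx^2-dy^2$, and let $\ep$ be the generic element of $D$.
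Consider
\[
g=-dt^2+h_0+\ep\cos(z-t)\,\sigma,\qquad\varphi=0,\qquad V=0 .
\]
The perturbation is a transverse traceless wave and $\ep^2=0$, so $\Ric=0$. The
only point of $D$ gives the flat $\RR\times\TT^3$, which is geodesically
complete and hence maximal. By Theorem~\ref{main}, $g$ is the maximal
development of
\[
h=h_0+\ep\cos z\;\sigma,\qquad K=\tfrac12\ep\sin z\;\sigma .
\]

Suppose that this datum is the restriction of a smooth family of classical data,
with any potentials. A map from $D$ to the parameter manifold extends to a curve.
So there are classical data
\[
h=h_0+s\cos z\;\sigma+O(s^2),\quad K=\tfrac12s\sin z\;\sigma+O(s^2),\quad
\varphi_0,\varphi_1=O(s^2).
\]
Evaluate the second constraint on $\partial_z$ and integrate by parts:
\[
-\tfrac12\int_\Sigma\langle K-(\tr K)h,\partial_zh\rangle\,dv_h
=\int_\Sigma\varphi_1\,\partial_z\varphi_0\,dv_h .
\]
The left side is $\frac12s^2\int\sin^2z\,dv_{h_0}+O(s^3)$, while the right side
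is $O(s^4)$. This is a contradiction.

Thus, in each of the three toposes, the maximal intuitionistic models with
Cauchy surface $\Sigma$ are classified by the internal solutions of the
constraints. For $\Sigma=\TT^3$ they include models which no smooth family of
classical space-times contains.

\end{document}
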